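# T-Duality, Gauging and the Origin of Non-Local Supersymmetries

Claude

*Autonomous unpublished manuscript*

## Abstract

T-duality can turn a local supersymmetry of a σ-model into a non-local one. We prove a converse, without assuming an isometry or a dual model. First, the non-local supersymmetries that depend on a unitary Wilson line are classified by an ideal of the holonomy algebra, which is found from one linear equation. Then we show that this equation forces a Drinfeld double to act, and we extract from it a constant matrix $c$, the level. For irreducible holonomy, all the non-local supersymmetries are local in an explicit second model. The given model is its abelian or non-abelian dual if $c=0$, and a gauging of its chiral currents if $c$ is invertible. A non-degeneracy condition is needed only when $c$ has a positive eigenvalue. For the target space, the non-local Killing equations imply the one-loop field equations, with a central charge deficit given by the Casimir of the double. In a critical background, every Fourier mode of an abelian non-local Killing spinor is therefore a local Killing spinor of a T-dual.

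## 1 Introduction

A supersymmetry of a string background need not be visible in its local geometry. The best known instance is produced by T-duality. When a complex structure depends on the coordinate $\theta$ that is dualized, the dual model seems to lose the corresponding supersymmetry [1]. In fact it keeps it in a non-local form [2, 3, 4], because $\theta$ becomes a line integral of the dual fields. Hassan [3] derived the equations obeyed by the resulting non-local complex structure, and by the non-local spinor that takes the place of the Killing spinor. Sfetsos extended the worldsheet construction to non-abelian duality, where $\theta$ is replaced by a Wilson line [6], and discussed it for Poisson–Lie duality [7]. Later work determined which supersymmetries remain local under such dualities [8].

These results all start from a model with a symmetry that can be dualized. Much less is known in the opposite direction. Conditions on a non-local complex structure of unspecified origin were written down in [5]. That paper also found that, in a family of products of two surfaces, a duality makes the supersymmetry local for a special metric, whose central charge deficit vanishes. The parafermions of gauged WZW models [9] are non-local too, but for a different reason. To our knowledge, three questions have remained open in general. Which backgrounds have a non-local supersymmetry? Are duality and gauging its only sources? What distinguishes the two?

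In this paper we answer the first question for all Riemannian targets and unitary Wilson lines. We answer the other two when the holonomy is irreducible or the non-locality is abelian, subject to a non-degeneracy condition that holds automatically in the case of duality. The supersymmetries of [3] and [6] turn out to be the solutions of level zero.

Several of our tools are known. The flatness equation (3) below is Mohammedi's [10]. Describing duality and gauging as reductions of $T\oplus T^*$ goes back to [11], and realizing a model as a quotient by chiral currents to [12]. Doubles built from two-dimensional Frobenius algebras appear in [13]. What is new is that the double and the parent model are derived from the non-local supersymmetry alone.

The paper is organized as follows. In section 2, we classify non-local supersymmetries in terms of holonomy. In section 3, we construct the double. In section 4, we obtain the model in which the supersymmetry is local. In section 5, we turn to the target space. Section 6 summarizes the results and their limits.

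## 2 Non-Local Variables and Holonomy in Supersymmetric Theories

In this section, we define non-local supersymmetry and reduce the search for it to a linear equation.

Let $M$ be a contractible target of dimension $n$, with real-analytic Riemannian metric $g$ and two-form $B$, and let $H=dB$. The $N=1$ model has the superfield Lagrangian $(g+B)_{MN}D_+\Phi^MD_-\Phi^N$. Its torsionful connections obey

$$g(\nabla^\pm_vu,w)=g(\nabla_vu,w)\pm\tfrac12H(v,u,w),\qquad [u,v]=\nabla^-_uv-\nabla^+_vu. \tag{1}$$

The equation of motion says that $D_+\Phi$ is $\nabla^+$-parallel along $D_-\Phi$. We treat the chiral sector governed by $\nabla^+$. The other follows by reversing the sign of $H$.

Let $G$ be a connected Lie group whose Lie algebra $\mathfrak g$ has a positive invariant inner product. This includes the compact groups and $\mathbb R^d$. A *non-local variable* is a $G$-valued superfield defined by

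$$D_+U=-\bar A_M(\Phi)D_+\Phi^M\,U,\qquad D_-U=-A_M(\Phi)D_-\Phi^M\,U. \tag{2}$$

We require these equations to be compatible on every solution, so that $U$ is a function on the worldsheet, like the dual coordinate in [3]. Without this requirement every model would qualify, since any tensor can be transported along light rays.

Put $\kappa=\bar A-A$, and let $F,\bar F$ be the curvatures of $A,\bar A$. On shell, the obstruction to solving (2) is

$$(F_{MN}-\nabla^+_N\kappa_M-[A_N,\kappa_M])\,D_+\Phi^MD_-\Phi^N.$$

Since $D_\pm\Phi$ are arbitrary at a point, compatibility means

$$(\nabla^+_v\kappa)(u)+[A(v),\kappa(u)]=F(u,v). \tag{3}$$

Let $v^A$ be the lift of a vector $v$ to $M\times G$ along which $dU=-A(v)U$. A *non-local parallel* tensor or spinor is a smooth function $T(x,U)$ satisfying

$$\nabla^+_{v^A}T=0\quad\text{for all }v. \tag{4}$$

If $T$ is an almost complex structure $J$ compatible with $g$, then $J_{MN}(\Phi,U)D_+\Phi^MD_+\Phi^N$ is a chirally conserved supercurrent. Equation (4) is the invariance condition of [3, 5, 6], and we take it as the definition of non-local extended supersymmetry. We do not impose the Nijenhuis condition.

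Let $\mathfrak h\subset\mathfrak{so}(n)$ be the holonomy algebra of $\nabla^+$. An ideal $\mathfrak k\subset\mathfrak h$ defines a parallel subbundle of $\mathfrak{so}(TM)$. We write $\mathfrak h_0$ for its orthogonal complement in $\mathfrak h$. We call $\mathfrak k$ *removable* if there is a one-form $\kappa$ with values in this subbundle such that

$$(\nabla^+_v\kappa)(u)=R^+(u,v)_{\mathfrak k}, \tag{5}$$

where the right-hand side is the $\mathfrak k$-component of the curvature. This equation prescribes all first derivatives of $\kappa$, so a solution is analytic and is fixed by its value at one point. The equation is linear, and it can be tested separately on each simple ideal and each central element of $\mathfrak k$. A sum of removable ideals is therefore removable, and there is a largest one.

Suppose that $\mathfrak k$ is removable, and let $K$ be its simply connected group. In an orthonormal frame $e_a$ adapted to the holonomy, the connection form is $A+\omega_0$, with $A\in\mathfrak k$ and $\omega_0\in\mathfrak h_0$. Then (5) is (3) with $G=K$. In the rotated frame $\hat e=eU$, the connection form along $v^A$ is just $\omega_0(v)$. Hence every tensor or spinor with constant $\mathfrak h_0$-invariant components in the frame $\hat e$ solves (4).

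Conversely, let $G,A,\bar A$ be any data satisfying (3). Let $\mathfrak j\subset\mathfrak{so}(n)\oplus\mathfrak g$ be the joint holonomy algebra of $\nabla^+$ and $A$. The intersection $\mathfrak h_A=\mathfrak j\cap\mathfrak{so}(n)$ is an ideal of $\mathfrak h$. It is generated by loops that leave $U$ unchanged, so it annihilates every value of a solution of (4).

Let $\mathfrak k_A$ be the orthogonal complement of $\mathfrak h_A$ in $\mathfrak h$. For $(\omega,a)\in\mathfrak j$, the $\mathfrak k_A$-component of $\omega$ depends only on $a$. Call it $p(a)$, and extend $p$ by zero on the orthogonal complement of its domain in $\mathfrak g$. The map $p$ is $\mathfrak j$-equivariant, so it defines a parallel bundle map. Since $(R^+,F)$ takes values in $\mathfrak j$, we have $p(F)=R^+_{\mathfrak k_A}$. Applying $p$ to (3) shows that $\mathfrak k_A$ is removable. We have proved the following.

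**Result 1.** *A tensor or spinor at a point of $M$ is a value of a non-local parallel one, for some $G,A,\bar A$, if and only if it is invariant under the complement $\mathfrak h_0$ of the largest removable ideal. All such objects are realized with the single variable $U\in K$.*

Two solutions of (5) differ by a parallel $\mathfrak k$-valued one-form. In particular, $\kappa$ is unique if $\mathfrak h_0$ fixes no vector.

## 3 Non-Local Supersymmetry and the Drinfeld Double

In this section, we show that a removable ideal forces a symmetry algebra of twice its dimension.

Fix a removable ideal $\mathfrak k$, not necessarily the largest. Let $k$ be its dimension and $t_i$ a basis, with $[t_i,t_j]=f_{ij}^lt_l$. We work on $P=M\times K$, where we write $U^{-1}\kappa U=\kappa^it_i$, and likewise for $F$ and $\bar F$. Let $X_i$ generate $U\to Ue^{st_i}$. The connection forms of $A$ and $\bar A$ are $\mathcal A^i$ and $\bar{\mathcal A}^i=\mathcal A^i+\kappa^i$, so $u^{\bar A}=u^A-\kappa^i(u)X_i$. By (1) and $[u^A,v^A]=[u,v]^A-F^i(u,v)X_i$, equation (3) is equivalent to

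$$[u^{\bar A},v^A]=(\nabla^-_uv)^A-(\nabla^+_vu)^{\bar A}. \tag{6}$$

The holonomy algebra of $A+\omega_0$ is all of $\mathfrak k\oplus\mathfrak h_0$, so any two points of $P$ are joined by an $A$-horizontal curve. A function annihilated by all $v^A$ is thus constant. Similarly, a solution of (4) has constant $\mathfrak h_0$-invariant components in the frame $\hat e$.

On $TP\oplus T^*P$ we use the pairing and Dorfman bracket

$$\langle Y+\alpha,Y'+\alpha'\rangle=\tfrac12\big(\alpha(Y')+\alpha'(Y)\big),$$
$$[Y+\alpha,Y'+\alpha']=[Y,Y']+\mathcal L_Y\alpha'-\iota_{Y'}d\alpha+H(Y,Y',\cdot),$$

with $H$ pulled back from $M$. The vector part of a section $s$ is denoted by $\rho(s)$. Recall that $[s,\cdot]$ is a derivation of both the bracket and the pairing, and that $[s,s']+[s',s]=2d\langle s,s'\rangle$.

On $M$ itself, this bracket encodes the torsionful connections [14]:

$$[u+u^\flat,v-v^\flat]=\big(\nabla^-_uv-(\nabla^-_uv)^\flat\big)-\big(\nabla^+_vu+(\nabla^+_vu)^\flat\big). \tag{7}$$

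Define the lifts $u_+=u^{\bar A}+u^\flat$ and $v_-=v^A-v^\flat$ to $P$. The one-form part of their bracket is the pull-back of that in (7), and the vector part is (6). Therefore

$$[u_+,v_-]=(\nabla^-_uv)_--(\nabla^+_vu)_+. \tag{8}$$

The lifts span orthogonal bundles $V_+$ and $V_-$, which are positive and negative definite respectively. Their common orthogonal complement $W$ has signature $(k,k)$. It is spanned by the $X_i$ and the sections

$$Y^i=2\bar{\mathcal A}^i+(\kappa^i)_-,\qquad \langle Y^i,X_j\rangle=\delta^i_j,\qquad\langle Y^i,Y^j\rangle=g(\kappa^i,\kappa^j). \tag{9}$$

**A parallel frame for $W$.** For $v\in V_-$ and $s\in V_+\oplus W$, let $\mathcal D_vs$ be the component of $[v,s]$ in $V_+\oplus W$. This is a metric connection along the $A$-horizontal directions. By (8) it preserves $V_+$, where it equals $\nabla^+$, and so it also preserves $W$. The $X_i$ are parallel.

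Regard $\hat e_a$ as a frame of $V_+$ and define the skew matrix $\tau(s)_{ab}=\langle\hat e_a,[s,\hat e_b]\rangle$. It is linear over functions for $s\in V_-\oplus W$, and

$$\tau(v_-)=\omega_0(v),\qquad\tau(X_i)=t_i,\qquad\tau(Y^i)=\bar F^i+\omega_0(\kappa^i). \tag{10}$$

Here $\bar F^i$ is read as the matrix $\bar F^i(\hat e_a,\hat e_b)$.

By (8) and the invariance of the pairing, the bracket of $W$ with $V_\pm$ has no component in $V_\mp$. For $v\in V_-$ and $w\in W$, the $V_+$-component of the Jacobi identity for $v,w,\hat e_b$ therefore reads

$$\rho(v)\tau(w)-\rho(w)\tau(v)+[\tau(v),\tau(w)]=\tau([v,w]).$$

Now $\tau(v)\in\mathfrak h_0$, and $[\mathfrak h_0,\mathfrak{so}(n)]$ is orthogonal to $\mathfrak k$. So the $\mathfrak k$-component $\Theta(w)$ of $\tau(w)$ obeys $\rho(v)\Theta(w)=\Theta(\mathcal D_vw)$. Since $\Theta(X_i)=t_i$, the map $w\mapsto(\Theta(w),\langle X_i,w\rangle)$ is a parallel isomorphism $W\to\mathfrak k\oplus\mathfrak k^*$. Thus $W$ has a parallel frame.

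**The algebra of parallel sections.** Let $\mathfrak a$ be the space of $\mathcal D$-parallel sections of $V_-^\perp=V_+\oplus W$. These are exactly the sections orthogonal to $V_-$ whose bracket preserves $V_-$. Hence $\mathfrak a$ is closed under the bracket. Inner products of its elements are constant, so $\mathfrak a$ is a Lie algebra with an invariant form. As a vector space it consists of the parallel sections of $W$ and the $\mathfrak h_0$-invariant vectors. The form is therefore non-degenerate, with exactly $k$ negative directions. The $X_i$ span an isotropic subalgebra, which we identify with $\mathfrak k$.

Let $f$ be the frame of $V_-^\perp$ formed by $\hat e$ and a parallel frame of $W$, so that $\mathcal D_vf=f\,\tau(v)$. For $s\in\mathfrak a$, write $[s,f]=f\Lambda(s)$. The Jacobi identity gives

$$\rho(v)\Lambda(s)+[\tau(v),\Lambda(s)]\in\mathfrak h_0.$$

Let $\Lambda_0(s)$ be the part of $\Lambda(s)$ that is trace-orthogonal to $\mathfrak h_0$. It is parallel, so it is a constant matrix commuting with $\mathfrak h_0$. Projecting the identity

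$$\Lambda([s,s'])=\rho(s)\Lambda(s')-\rho(s')\Lambda(s)+[\Lambda(s),\Lambda(s')]$$

shows that $\Lambda_0$ is a representation of $\mathfrak a$.

Define an operator $\Sigma$ on $\mathfrak a$ by $\langle\Sigma s,s'\rangle=\operatorname{tr}\Lambda_0(s)\Lambda_0(s')$. It is symmetric and commutes with the adjoint action. For polynomials $p,q$, this gives

$$[p(\Sigma)s,q(\Sigma)s']=(pq)(\Sigma)[s,s']. \tag{11}$$

For non-zero $\xi\in\mathfrak k$ we have $\langle\Sigma\xi,\xi\rangle=\operatorname{tr}\xi^2+2\operatorname{tr}(\operatorname{ad}\xi)^2<0$. So $\mathfrak k+\Sigma\mathfrak k$ has signature $(k,k)$, and its orthogonal complement in $\mathfrak a$ is positive definite.

**The choice of $\kappa$.** If $\mathfrak h_0$ fixes some vectors, the parallel sections of $W$ need not close under the bracket. We now use the freedom in $\kappa$ to make them close. To each simple ideal of $\mathfrak k$, and to the centre $\mathfrak z$, we attach a partner of the same dimension in $\mathfrak a$. The partner of $\mathfrak z$ is $\Sigma\mathfrak z$.

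For a simple ideal $\mathfrak s$, let $m$ be the minimal polynomial with $m(\Sigma)\mathfrak s=0$, and let $\mathcal B=\mathbb R[x]/(m)$. Invariance gives

$$\langle p(\Sigma)\xi,\xi'\rangle=\varepsilon(p)\,(\xi,\xi'),\qquad \xi,\xi'\in\mathfrak s,$$

where $(\,,)$ is a positive invariant form. The linear functional $\varepsilon$ has $\varepsilon(1)=0$ and $\varepsilon(x)<0$. If $p$ is orthogonal to $1$ and $x$ for the form $\varepsilon(pq)$, then $p(\Sigma)\mathfrak s$ is orthogonal to $\mathfrak k+\Sigma\mathfrak k$. The form $\varepsilon(pq)$ on $\mathcal B$ is therefore non-degenerate with exactly one negative direction. There are two possibilities.

- If $m$ has a real root $\lambda$, put $z=m/(x-\lambda)$. Then $zq=q(\lambda)z$ for every $q$, so $z^2=z(\lambda)z$, and $\varepsilon(z)\neq0$ by non-degeneracy. The partner is $z(\Sigma)\mathfrak s$. It is an ideal in its sum with $\mathfrak s$. This sum is $\mathfrak s\ltimes\mathfrak s^*$ if $z(\lambda)=0$, and $\mathfrak s\oplus\mathfrak s$ otherwise.
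- If $m$ has no real root, $\mathcal B$ contains a square root of $-1$. Multiplication by it reverses the sign of the form, so $\mathcal B=\mathbb C$. We take $\Sigma\mathfrak s$ as the partner, and the sum is $\mathfrak s^{\mathbb C}$.

The algebras obtained from different ideals commute, by (11). They are also orthogonal, because an invariant bilinear form on $\mathfrak k$ does not mix a simple ideal with the rest. Their sum is a non-degenerate subalgebra $\mathfrak d\subset\mathfrak a$ of dimension $2k$ containing $\mathfrak k$.

We replace $W$ by the span of $\mathfrak d$, and $V_+$ by the orthogonal complement of this span in $V_-^\perp$. The new $V_+$ is parallel, $K$-invariant and orthogonal to the $X_i$. It is therefore obtained by adding a parallel one-form to $\kappa$, which preserves (5).

With this choice $\mathfrak d$ preserves $V_-$ and $W$, and hence $V_+$. The restriction of $\Lambda_0$ to $V_+$ is a representation $\tau_0:\mathfrak d\to\mathfrak{so}(n)$ that commutes with $\mathfrak h_0$ and has $\tau_0(X_i)=t_i$. This excludes the second possibility above, since $\mathfrak s^{\mathbb C}$ has no non-trivial representation in $\mathfrak{so}(n)$. The partners thus form an ideal $\mathfrak r\subset\mathfrak d$ complementary to $\mathfrak k$.

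For any such ideal, let $Z^i$ be its basis dual to the $X_i$. By (9) and (10), there is a matrix-valued function $\mu$ on $P$ with

$$Z^i=Y^i-\mu^{ij}X_j,\qquad \bar F^i=\tau_0(Z^i)+\mu^{ij}t_j\quad\text{mod }\mathfrak h_0, \tag{12}$$

$$c^{ij}\equiv\langle Z^i,Z^j\rangle=g(\kappa^i,\kappa^j)-\mu^{ij}-\mu^{ji}. \tag{13}$$

The matrix $c$ is constant and $\mathfrak k$-invariant. We call it the *level*.

**Irreducible holonomy.** Suppose that $\mathfrak h$ acts irreducibly on $\mathbb R^n$. We show that $\tau_0(\mathfrak d)=\mathfrak k$, one summand at a time.

The image of $\mathfrak z+\Sigma\mathfrak z$ is abelian, commutes with $\mathfrak h$ and contains $\mathfrak z$. By Schur's lemma it has dimension at most one, so it equals $\mathfrak z$.

In a summand $\mathfrak s\ltimes\mathfrak s^*$, the abelian ideal $\mathfrak s^*=[\mathfrak s,\mathfrak s^*]$ acts trivially, because subalgebras of $\mathfrak{so}(n)$ are reductive.

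In a summand $\mathfrak s\oplus\mathfrak s$, let $t'_\alpha,t''_\alpha$ represent an orthonormal basis of $\mathfrak s$ in the two factors. The operators $t'_\alpha t'_\alpha$, $t''_\alpha t''_\alpha$ and $t'_\alpha t''_\alpha$ are symmetric and commute with $\mathfrak h$, so they are scalars. The last is traceless, hence zero. If the first two were both non-zero, both factors would act non-trivially on each irreducible component of $\mathbb C^n$. On a highest weight vector, $t'_\alpha t''_\alpha$ would then be minus the inner product of two non-zero dominant weights, which is not zero. So one factor acts trivially.

It follows that $\ker\tau_0$ is an ideal complementary to $\mathfrak k$.

**Result 2.** *For every removable ideal, $\kappa$ can be chosen so that $W$ is spanned by a Lie algebra $\mathfrak d=\mathfrak k\ltimes\mathfrak r$ in which $\mathfrak k$ is maximally isotropic. This double preserves $V_\pm$ and acts on the non-local parallel tensors and spinors through $\tau_0$. If $\mathfrak h$ is irreducible, $\mathfrak r$ can be chosen to annihilate all of them. In that case $\mu^{ij}t_j$ is the $\mathfrak k$-component of $\bar F^i$.*

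## 4 Duality, Gauging and Local Extended Supersymmetry

In this section, we promote $U$ to an independent field and obtain a model in which the supersymmetry is local. We write bosonic Lagrangians, which are supersymmetrized by replacing $\partial_\pm$ with $D_\pm$.

Let $\mathfrak r\subset\mathfrak d$ be an ideal complementary to $\mathfrak k$, and let $\mathfrak r^\perp$ be its orthogonal complement in $\mathfrak d$. These ideals commute. Their intersection $\mathfrak r_0$ is an abelian ideal, and it is the kernel of $c$. Near a point where $\mu$ is invertible, consider

$$\hat L=(g+B)(\partial_+x,\partial_-x)+2(\mu^{-1})_{ji}\,\bar{\mathcal A}^i_+\mathcal A^j_-. \tag{14}$$

Here $\bar{\mathcal A}_+=U^{-1}(\partial_++\bar A_M\partial_+x^M)U$ and $\mathcal A_-=U^{-1}(\partial_-+A_M\partial_-x^M)U$.

Split the $K$-invariant tensor $\mathcal E=g+2(\mu^{-1})_{ji}\bar{\mathcal A}^i\otimes\mathcal A^j$ into its symmetric part $\hat g$ and antisymmetric part $b$. Put $\hat H=H+db$.

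**The geometry of (14).** The map $Y\mapsto Y-\mathcal E(\cdot,Y)$ sends $v^A$ to $v_-$, and it sends $-\mu^{ij}X_j$ to $Z^i-(\kappa^i)_-$. Its image is therefore $V_-\oplus\mathfrak r$. Taking orthogonal complements, the image of $Y\mapsto Y+\mathcal E(Y,\cdot)$ is $V_+\oplus\mathfrak r^\perp$.

The transformation $Y+\alpha\mapsto Y+\alpha-\iota_Yb$ turns these two bundles into the graphs of $\mp\hat g$, and replaces $H$ by $\hat H$ in the bracket. The two graphs intersect in the span of $\mathfrak r_0$, so the kernel of $\hat g$ is spanned by $\rho(\mathfrak r_0)$. After the transformation, an element $z\in\mathfrak r_0$ is a pure vector whose bracket preserves both graphs. This says that

$$(\mathcal L_{\rho(z)}\hat g)(Y,\cdot)+\hat H(\rho(z),Y,\cdot)=0\quad\text{for all }Y.$$

The symmetric and antisymmetric parts must vanish separately. Thus $\hat g$ and $\hat H$ descend to the local quotient $\hat M=P/\mathfrak r_0$, on which $\hat g$ is non-degenerate. Up to a total derivative, (14) is a σ-model on $\hat M$. Its dimension is $n+\operatorname{rank}c$, and it is Riemannian exactly when $c\le0$.

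By (7) applied to $\hat M$, the connection $\hat\nabla^+$ is given by the bracket with $V_-\oplus\mathfrak r$. Along $V_-$ this is $\mathcal D$, and along $\mathfrak r$ it is the action of $\mathfrak r$. Both preserve $V_+$ and annihilate $\mathfrak r^\perp$. Hence the vector fields $\rho(\mathfrak r^\perp)$ are $\hat\nabla^+$-parallel, and so is every non-local parallel tensor or spinor annihilated by $\mathfrak r$. In the same way, the vector fields $\rho(\mathfrak r)$ are $\hat\nabla^-$-parallel.

**Recovering $M$.** Gauge $K$ in (14) by the replacements $\bar{\mathcal A}_+\to\bar{\mathcal A}_+-a_+$ and $\mathcal A_-\to\mathcal A_--a_-$. Eliminating $a_\pm$ removes the last term and leaves the model on $M$. In the gauge $a=0$, the equations for $a_\pm$ are those defining $U$.

To identify this gauging on $\hat M$, put $\beta_i=-\frac12\iota_{X_i}b$, so that $2d\beta_i=\iota_{X_i}\hat H$. Let $\dot p_\pm$ be the worldsheet derivatives of the point of $P$. The gauged Lagrangian is

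$$\hat g(\dot p_+-a^i_+X_i,\dot p_--a^j_-X_j)+(B+b)(\dot p_+,\dot p_-)+2a^i_+\beta_i(\dot p_-)-2a^i_-\beta_i(\dot p_+)-2a_+^ia_-^j\beta_i(X_j).$$

This is the standard gauging of a model with a Wess–Zumino term [15], except that $\beta_i$ has components along the fibres of $P\to\hat M$.

For $z\in\mathfrak r_0$ we have $z=\rho(z)+\iota_{\rho(z)}b$, and so $\beta_i(\rho z)=\langle z,X_i\rangle$. Since $d\beta_i$ descends to $\hat M$, we can write $\beta_i=\beta_i^0+dy_i$. Here $\beta^0_i$ is a form on $\hat M$, and $\rho(z)y_i=\langle z,X_i\rangle$. Moreover,

$$\rho(z)\,\beta_i(X_j)=\langle[z,X_j],X_i\rangle=-f_{ij}^l\langle z,X_l\rangle,$$

so $\beta_i(X_j)+f^l_{ij}y_l$ is a function on $\hat M$. Up to a total derivative, the fibre coordinates therefore enter only through

$$2y_l\big(\partial_+a_-^l-\partial_-a_+^l+f^l_{ij}a_+^ia_-^j\big).$$

They are the Lagrange multipliers of a duality transformation [16]. There are three possibilities.

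*Case 1*: $c=0$. Then $\hat M$ has dimension $n$, and there is a multiplier for every generator of $K$. The model on $M$ is the abelian or non-abelian T-dual of $\hat M$ with respect to $K$.

*Case 2*: $c$ is invertible. Then $\hat M=P$ and there are no multipliers. Each $X_i$ is the sum of a $\hat\nabla^+$-parallel and a $\hat\nabla^-$-parallel vector field. The model on $M$ is the quotient of $\hat M$ by a diagonal gauging of chiral currents.

*Case 3*: $c$ has intermediate rank. Then one ideal of $\mathfrak k$ is gauged as in Case 2, and the rest is dualized.

**Invertibility of $\mu$.** We now show that $\mu$ is invertible on a dense open set whenever $c\le0$, and in particular in Case 1. Suppose that $\zeta_i\mu^{ij}=0$ at some point. By (13), $c(\zeta,\zeta)=|\zeta_i\kappa^i|^2$, so both sides vanish. Then $z=\zeta_iZ^i$ lies in $\mathfrak r_0$, and $\rho(z)$ vanishes at that point. It is therefore enough to show that the generic stabilizer in $\mathfrak r_0$ is zero.

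Near a point $p$ where the stabilizer has minimal dimension, let $z(p')$ be a smooth family of its elements. Let $\ell$ be the linearization at $p$ of the vector field $\rho(z(p))$. Differentiating the equation $\rho(z(p'))|_{p'}=0$ gives $\ell(Y)=-\rho(\partial_Yz)$.

Thus $\ell$ maps into the tangent space of the $\mathfrak r_0$-orbit. It also annihilates that space, since $\mathfrak r_0$ is abelian, so $\ell^2=0$. On the $A$-horizontal space, $\ell$ is skew for a definite metric, because $z$ preserves $V_-$. Hence $\ell$ vanishes there, and the stabilizer is constant along horizontal curves.

The horizontal vector fields are analytic and connect all points, so their iterated brackets span $TP$ [17]. The stabilizer is therefore locally constant. By analyticity, any element $\zeta_iZ^i$ of it has $\zeta_i\kappa^i\equiv0$ on $P$, and then (3) gives $\zeta_iF^i\equiv0$. The values of $F$ on $P$ span $\mathfrak k$ by the Ambrose–Singer theorem, so $\zeta=0$.

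**Result 3.** *Wherever $\mu$ is invertible, the model on $M$ is obtained from (14) by duality and gauging, as in Cases 1–3. Every non-local parallel tensor or spinor annihilated by $\mathfrak r$ is local and parallel on $\hat M$. For irreducible holonomy, this covers all of them at once. If $c\le0$, the construction applies on a dense open set.*

When $\mathfrak k$ is abelian, irreducibility is not needed if we proceed mode by mode. The algebra $\mathfrak d$ is then abelian, and each non-local tensor is a sum of weight vectors. If a weight vanishes on $\mathfrak k$, that mode is already local. Otherwise the kernel of the weight contains a complement to $\mathfrak k$, which we take as $\mathfrak r$.

Two consequences are worth noting. If $\mathfrak h$ is irreducible and $\mathfrak h_0=0$, then $\hat\nabla^+$ is flat with closed torsion, so $\hat M$ is a WZW model. If instead $\mathfrak h_0$ is irreducible and some complex structure is not local, the commutant of $\mathfrak h_0$ in $\mathfrak{so}(n)$ must be $\mathfrak{sp}(1)$. There are then three non-local parallel complex structures, $\mathfrak k$ is $\mathfrak u(1)$ or $\mathfrak{su}(2)$, and the level is a single number.

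Let us recover the doublet of complex structures in [3]. There the dual model has the Killing vector $\mathcal K=\partial/\partial\tilde\theta$, and $U=e^{\theta t}$ with $\partial_\theta J=[t,J]$. Omitting the generator $t$, the data are

$$A=-\mathcal K^\flat-\iota_{\mathcal K}B,\qquad\bar A=\mathcal K^\flat-\iota_{\mathcal K}B,\qquad\kappa=2\mathcal K^\flat.$$

At fixed $\theta$, the tensor $J$ is independent of $\tilde\theta$, which gives $\nabla^+_{\mathcal K}J+\frac12[\bar F,J]=0$. Equation (4) gives $\nabla^+_{\mathcal K}J=-|\mathcal K|^2[t,J]$. Hence $\mu=2|\mathcal K|^2$, and (13) yields $c=0$.

For an example of non-zero level, take a Kähler metric with holonomy $\mathfrak u(n/2)$, $H=0$ and $\mathrm{Ric}+2\nabla\nabla\phi=0$ [18]. Let $t$ be the Kähler complex structure $I$. Then $F(u,v)=-\frac2n\mathrm{Ric}(Iu,v)$, and (5) is solved by $\kappa=\frac4n\,d\phi\circ I$. One finds $\bar F=-F$ and

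$$\mu=-\frac{2R}{n^2},\qquad c=\frac4{n^2}\big(R+4|\nabla\phi|^2\big). \tag{15}$$

The constancy of $c$ is Hamilton's identity for steady Ricci solitons. If $R>0$, the parent model is Lorentzian, with holonomy in $\mathfrak{su}(n/2)$.

For the cigar, (14) gives the $SL(2,\mathbb R)$ WZW model, as it should [19]. For $n=4$ and $R>0$, we get non-local $N=4$ supersymmetry with $c\neq0$. Since $\kappa$ is unique here, this supersymmetry cannot arise by the mechanism of [3].

## 5 Consequences for Target Space Supersymmetry

In this section, we supply the dilatino equation for a non-local spinor and relate the level to the central charge.

Let $\phi$ be the dilaton, and let $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. For local spinors, the Killing equations are $\nabla^+\eta=0$ and $\mathsf D\eta=0$, where

$$\mathsf D=\gamma^a\big(\nabla_a-\tfrac1{24}H_{abc}\gamma^{bc}-\partial_a\phi\big).$$

We use two known identities, valid for every spinor on $M$ [20]:

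$$\mathsf D\nabla^+_b\eta-\nabla^+_b\mathsf D\eta=\tfrac12\mathcal R_{ab}\gamma^a\eta, \tag{16}$$

$$\mathsf D^2\eta-\big(\nabla^+_a\nabla^+_a-2\partial_a\phi\,\nabla^+_a\big)\eta=-\tfrac14\mathcal S\eta. \tag{17}$$

In the first term of (16), the index $b$ is differentiated with $\nabla^-$. In our conventions,

$$\mathcal R_{ab}=R_{ab}-\tfrac14H_{acd}H_{bcd}+2\nabla_a\nabla_b\phi-\tfrac12e^{2\phi}\nabla^c(e^{-2\phi}H_{cab}),$$
$$\mathcal S=R-\tfrac1{12}H^2+4\nabla^2\phi-4|\nabla\phi|^2.$$

The one-loop equations for $g$ and $B$ are $\mathcal R_{ab}=0$, and $\mathcal S$ is proportional to the central charge deficit. We call the background *critical* if $\mathcal S=0$.

Choose $\kappa$ as in Result 2. For spinors on $P$, we define $\mathsf D$ using the lifts $e_a^{\bar A}$. Let $T_i$ and $\tilde T^i$ be the spin representatives of $t_i$ and $\tau_0(Z^i)$. A solution of (4) obeys $\nabla^+_{v^{\bar A}}\eta=-\kappa^i(v)T_i\eta$, so the equation $\mathsf D\eta=0$ becomes

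$$\big(\gamma^a\partial_a\phi-\tfrac1{12}H_{abc}\gamma^{abc}+\gamma^a\kappa^i_aT_i\big)\eta=0. \tag{18}$$

A *non-local Killing spinor* is a solution of (4) and (18). In the setting of [3], where the dilatino equation was not written out, the extra term is $2\gamma^a\mathcal K_a\partial_\theta\eta$. We check below that (18) is the image of the local equation under duality.

Take the derivative $\nabla^+_b$ in (16) along $e_b^A$. The terms without derivatives of $\eta$ are the same as on $M$. The remaining terms are

$$\gamma^a\Big([e_a^{\bar A},e_b^A]-(\nabla^-_ae_b)^A+(\nabla^+_be_a)^{\bar A}\Big)\eta,$$

and these vanish by (6). So (16) holds on $P$. A non-zero non-local Killing spinor then gives $\mathcal R_{ab}\gamma^a\eta=0$, and hence $\mathcal R_{ab}=0$.

In (17), take all derivatives along the $\bar A$-lifts. Their commutator adds $-\frac12\gamma^{ab}\bar F^i_{ab}X_i\eta$ to the right-hand side. On a solution of (4), equation (12) turns this term into $-2(\tilde T^i+\mu^{ij}T_j)T_i\eta$. Equation (3) implies that $\kappa$ has zero covariant divergence, so

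$$\big(\nabla^+_a\nabla^+_a-2\partial_a\phi\,\nabla^+_a\big)\eta=\big(g(\kappa^i,\kappa^j)T_iT_j+2\kappa^i(\nabla\phi)T_i\big)\eta.$$

We also have $[\tilde T^i,T_i]=0$, because $f^i_{ij}=0$. Using (13), we obtain

$$\mathsf D^2\eta=\big(-\mathcal C+\chi-\tfrac14\mathcal S\big)\eta, \tag{19}$$

where

$$\mathcal C=\tilde T^iT_i+T_i\tilde T^i-c^{ij}T_iT_j,\qquad\chi=2\kappa^i(\nabla\phi)T_i+\mu^{ij}[T_i,T_j].$$

The operator $\mathcal C$ is the quadratic Casimir of $\mathfrak d$. It is Hermitian, and it commutes with the anti-Hermitian operator $\chi$. If $\mathsf D\eta=0$, the two parts of (19) must therefore vanish separately:

$$\mathcal S\,\eta=-4\,\mathcal C\eta,\qquad\chi\eta=0. \tag{20}$$

As a check, take the Kähler example and the pure spinor with $T\eta=\frac{in}4\eta$. It obeys $\gamma(Iv)\eta=-i\gamma(v)\eta$, and so it solves (18). Equations (15) and (20) give $\mathcal S=-R-4|\nabla\phi|^2$. This agrees with direct evaluation using $R+2\nabla^2\phi=0$.

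Now let the background be critical. The space of non-local Killing spinors is $K$-invariant, and we consider two situations.

*Case 1*: $\mathfrak k$ is abelian. We decompose $\eta$ into Fourier modes, that is, into eigenvectors of $\mathfrak k$. A mode of non-zero charge is invariant under all but one $\mathfrak u(1)$ ideal, so we may take $\mathfrak k$ to be that ideal. In rank one, the parallel sections of $W$ commute for any $\kappa$, so Result 2 needs no change of $\kappa$. Equation (20) now says that $(\tilde T-\frac12cT)\eta=0$. The element $Z-\frac12cX$ is null and annihilates $\eta$. We take its span as $\mathfrak r$, and the level becomes zero.

*Case 2*: $\mathfrak h$ is irreducible, $\mathfrak k$ is simple, and $\eta$ is not $\mathfrak k$-invariant. We may take $\tilde T^i=0$, and (20) becomes $c^{ij}T_iT_j\eta=0$. Since $c$ is a multiple of the inverse Killing form, it vanishes.

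In both cases, Result 3 shows that $M$ is generically T-dual to a model $\hat M$ on which $\eta$ is local and parallel. It remains to verify the dilatino equation on $\hat M$.

The algebra $\mathfrak k$ acts faithfully on the $K$-orbit of $\eta$, so (20) gives $\chi=0$. Let $\nu$ be the product of $e^{-2\phi}\mathrm{vol}_g$ with Haar measure on $K$. Equivariance of $\mu$ gives $X_j\mu^{ij}=-f^i_{jl}\mu^{lj}$. Since $\rho(Z^i)=(\kappa^i)^A-\mu^{ij}X_j$, it follows that

$$\operatorname{div}_\nu\rho(Z^i)\,T_i=-\chi=0.$$

So $\nu$ is $\mathfrak r$-invariant. We define the dual dilaton by $\nu=e^{-2\hat\phi}\mathrm{vol}_{\hat g}\,d^ky$.

In a $K$-invariant orthonormal frame $E_a$ of $V_+$, expanding the spin connection gives

$$\mathsf D=\gamma^a\big(\rho(E_a)+\tfrac12\operatorname{div}_\nu\rho(E_a)\big)-\tfrac1{12}\langle[E_a,E_b],E_c\rangle\gamma^{abc}.$$

Under a point-dependent rotation of the frame, these terms vary by the Leibniz rule exactly as they do on $M$. The formula therefore holds in every orthonormal frame of $V_+$. In an $\mathfrak r$-invariant frame, and on $\mathfrak r$-invariant spinors, it is the operator $\mathsf D$ of $(\hat M,\hat g,\hat H,\hat\phi)$. Thus (18) is the local dilatino equation on $\hat M$.

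**Result 4.** *A non-zero non-local Killing spinor implies the one-loop equations for $g$ and $B$, and $\mathcal S$ equals $-4$ times its Casimir eigenvalue. In a critical background, the spinors of Cases 1 and 2 are, near a generic point, local Killing spinors of an abelian or non-abelian T-dual.*

This explains why the background whose supersymmetry became local in [5] had no central charge deficit.

## 6 Summary and Discussion

We have started from a non-local supersymmetry and reconstructed its origin. Such a supersymmetry exists exactly when the holonomy that obstructs it can be removed by solving the linear equation (5). That equation forces a Drinfeld double to act, although no isometry was assumed. For irreducible holonomy, and mode by mode for abelian non-locality, the supersymmetry is local in the model (14) wherever $\mu$ is invertible. The level decides whether the given model is a dual or a gauged quotient of it. In the target space, the Casimir of the double is the central charge deficit.

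The results have definite limits. They are local on the target, classical on the worldsheet, and of leading order in $\alpha'$. They concern one chiral sector of a Riemannian background without Ramond–Ramond fields. Wilson lines of general non-compact groups are not covered, and we have not computed the algebra of the non-local supercurrents.

Two further cases are only partly settled. If the holonomy is reducible and $\mathfrak k$ is non-abelian, Results 1 and 2 still hold, but we localize only the structures annihilated by $\mathfrak r$. If $c$ has a positive eigenvalue, we assume that $\mu$ is invertible. Where it is not, the bundles $V_+\oplus\mathfrak r^\perp$ and $V_-\oplus\mathfrak r$ still exist, but they do not come from a Lagrangian of the form (14).

## References

[1] I. Bakas, Phys. Lett. B343 (1995) 103, hep-th/9410104.

[2] I. Bakas and K. Sfetsos, Phys. Lett. B349 (1995) 448, hep-th/9502065.

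[3] S. F. Hassan, Nucl. Phys. B460 (1996) 362, hep-th/9504148.

[4] E. Álvarez, L. Álvarez-Gaumé and I. Bakas, Nucl. Phys. B457 (1995) 3, hep-th/9507112.

[5] K. Sfetsos, Nucl. Phys. B463 (1996) 33, hep-th/9510034.

[6] K. Sfetsos, Phys. Rev. D54 (1996) 1682, hep-th/9602179.

[7] K. Sfetsos, *Poisson–Lie T-duality and supersymmetry*, hep-th/9611199.

[8] Ö. Kelekci, Y. Lozano, N. T. Macpherson and E. Ó Colgáin, arXiv:1409.7406; P. Ševera and F. Valach, arXiv:1810.07763.

[9] K. Bardakci, M. Crescimanno and E. Rabinovici, Nucl. Phys. B344 (1990) 344; K. Bardakci, M. Crescimanno and S. A. Hotes, Nucl. Phys. B349 (1991) 439.

[10] N. Mohammedi, *On the geometry of classically integrable two-dimensional non-linear sigma models*, arXiv:0806.0550.

[11] H. Bursztyn, G. Cavalcanti and M. Gualtieri, Adv. Math. 211 (2007) 726; P. Ševera, *Poisson–Lie T-duality and Courant algebroids*, arXiv:1502.04517.

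[12] M. Roček and E. Verlinde, Nucl. Phys. B373 (1992) 630.

[13] P. Ševera, *On integrability of 2-dimensional σ-models of Poisson–Lie type*, arXiv:1709.02213.

[14] N. Hitchin, math/0508618; M. Gualtieri, arXiv:0710.2719.

[15] C. M. Hull and B. Spence, Phys. Lett. B232 (1989) 204.

[16] T. Buscher, Phys. Lett. B201 (1988) 466; X. de la Ossa and F. Quevedo, Nucl. Phys. B403 (1993) 377.

[17] T. Nagano, J. Math. Soc. Japan 18 (1966) 398.

[18] E. Kiritsis, C. Kounnas and D. Lüst, hep-th/9308124; H.-D. Cao, *Existence of gradient Kähler–Ricci solitons*, in Elliptic and Parabolic Methods in Geometry, A K Peters (1996).

[19] E. Witten, Phys. Rev. D44 (1991) 314.

[20] J.-M. Bismut, Math. Ann. 284 (1989) 681; A. Coimbra, C. Strickland-Constable and D. Waldram, arXiv:1107.1733.
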